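# Finite Verification of Diagram Equations Beyond Separated !-Boxes

Claude

*Autonomous unpublished manuscript*

## Abstract

A !-box turns one equation of the ZX, ZH or ZW calculus into an infinite family of equations. Miller-Bakewell showed that finitely many members verify the whole family when the !-boxes are separated, meaning that no edge joins two disjoint !-boxes. In ZW the edges that escape this method are those between two W spiders, which we call links. We show that links cannot in general be rewritten away, and that finite verification is nevertheless possible.

For every ZW equation whose links run between sibling !-boxes, and so for every ZW equation without nesting, we compute a finite verifying set of instances that does not depend on the phases. If the copies of a nested !-box share one multiplicity, the restriction on links is necessary: soundness becomes undecidable once links may pass out through one further !-box. If nested !-boxes are instantiated independently, we verify a larger class, which contains the very equations used to prove undecidability. For separated !-boxes we find the exact number of instances required in all three calculi.

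## 1 Introduction

The ZX calculus [6], the ZW calculus [8] and the ZH calculus [3] describe linear maps between qubits by networks of spiders. Their rules are infinite families of equations, written down finitely with two decorations:

- phase variables, which stand for arbitrary labels on spiders;
- !-boxes [10, 13], which mark a subdiagram that may be repeated any number of times.

Finite verification asks for a computable finite set of members of a family whose soundness implies the soundness of all the others. For phase variables in ZX this goes back to Jeandel, Perdrix and Vilmart [9]. Miller-Bakewell [14] extended it to ZH and ZW, and gave the first such result for !-boxes (see also [15, Theorem 8.51]).

That result applies to well nested equations with separated !-boxes. An outermost !-box that is left by $n_1$ edges on one side of the equation and $n_2$ on the other is checked at $0,\dots,2^{n_1}+2^{n_2}$ copies. The proof lets the copies act on a fixed finite-dimensional space. Recent work on verifying circuit generators [5] also rests on finite dimensionality, in the form of weighted automata.

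An edge between two disjoint !-boxes expands into a complete bipartite graph. For ZW, [14, Appendix C] removes such an edge by rewriting unless both of its ends are W spiders, and assumes that no rewriting works in that case. We call such an edge a *link*. Proposition 10 confirms the assumption: a link has infinite rank, so no argument with a fixed finite-dimensional space can handle it.

This paper determines how far finite verification extends past that obstacle. We first sharpen the separated case to an exact bound (Theorem 7). Our main result (Theorem 12) then removes the separation hypothesis for ZW, subject to a condition on how links sit among nested !-boxes. Finally, Theorem 14 shows that under the first of the two naming conventions of [14] this condition cannot be dropped. The two conventions lead to the same conclusions in [14], but here they differ in decidability.

Several ingredients are borrowed.

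- That W spiders count perfect matchings is well known (see e.g. [4]), as is Wick's rule for writing such counts as Gaussian moments.
- We obtain differential equations for these moments by the dimension count of Lipshitz [11], in the setting of Almkvist and Zeilberger [2], using a device of Wegschaider [16].
- Hilbert's basis theorem supplies uniform finite test sets, as it does in [1].
- Testing a sum of squares in place of each summand is familiar from weighted automata.

## 2 Decorated diagrams and their instances

We fix our language here, following [14]. The generators are listed in Appendix B.

**Definition 1.** A **decorated diagram** is a finite multigraph of generators and boundaries, together with finitely many **!-boxes**, any two of which are nested or disjoint. Phases may contain phase variables. In ZH and ZW they are polynomials in those variables. We assume that there are no loops, since a loop can be subdivided by an identity spider.

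**Definition 2.** We treat the whole diagram as one more box, the **root**. The **home** of a vertex is the smallest box containing it. The **meeting box** of an edge is the smallest box containing both of its vertices. If a vertex has fixed arity (for instance a boundary), the home of each neighbour must contain its home.

An equation $\mathbb E$ between diagrams $\mathbb D_1$ and $\mathbb D_2$ is **well nested** if the two sides have the same boxes, nested in the same way, and the same boundaries with the same homes. Its **shape** is what remains when the phases are erased. Two !-boxes are **separated** if they are nested or no edge joins them.

**Definition 3.** An **instance** consists of one copy of the root and, within each copy of a box, some number of copies of each box directly inside it. A vertex appears once for each copy of its home. Within each copy of its meeting box, an edge $uv$ becomes a **bundle** of wires, one from every copy of $u$ to every copy of $v$.

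**Definition 4.** There are two conventions for nested parameters [14, §4.1].

- With **copied names**, each !-box has a single multiplicity, used in every copy of the box around it. Each phase variable has a single value.
- With **child names**, every copy of a box chooses its own multiplicities for the boxes directly inside it. Each phase variable has an **owner**, a box containing all of its occurrences, and takes its own value in each copy of the owner. The owner may be the root.

**Definition 5.** To **evaluate** an instance is to give values to its phase variables and a bit to each of its boundaries. Each side then denotes one matrix entry. The instance is **sound** if the two entries agree for every evaluation, and $\mathbb E$ is sound if all of its instances are. A set of instances, or of subfamilies, of $\mathbb E$ **verifies** $\mathbb E$ if their soundness implies that of $\mathbb E$. An equation with no !-boxes and no phase variables is **simple**.

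**Remark 6.** In a single instance the matrix entries are polynomials in finitely many variables (Laurent polynomials in the $e^{i\alpha}$ for ZX). The instance is therefore verified by the simple equations on a large enough finite grid of values [14, §3]. So it suffices to find finitely many verifying instances.

## 3 Verifying separated !-boxes

The bound of [14] counts the edges that leave a !-box. What matters is the spiders on which those edges end, and W spiders cost much less than the others.

**Theorem 7.** *Let $\mathbb E$ be a well nested ZX, ZH or ZW equation, under either convention. Let $\delta$ be an outermost !-box that is separated from all the others. Suppose that in $\mathbb D_i$ the edges leaving $\delta$ end on $w_i$ W spiders and $z_i$ other spiders (Z spiders, X spiders or H boxes). Put*

$$N=2^{z_1}(w_1+1)+2^{z_2}(w_2+1).$$

*Then $\mathbb E$ is verified by $\mathbb E|_{\delta=0},\dots,\mathbb E|_{\delta=N-1}$.*

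*The bound is exact. For all $z_i,w_i$ (with $w_i=0$ in ZX and ZH), some such equation is sound for every $\delta<N-1$ and unsound at $\delta=N-1$.*

The proof is in Appendix A.1. The copies of $\delta$ multiply in a commutative algebra, and each element of that algebra satisfies a monic polynomial of degree $N$.

**Example 8.** If ten edges leave $\delta$ on each side and end on distinct W spiders, then [14] asks for $2049$ values of $\delta$. Theorem 7 asks for $22$.

## 4 Verifying linked !-boxes

From now on we work in ZW and allow edges between disjoint !-boxes.

### 4.1 Links and the boxes they pierce

**Definition 9.** A **link** is an edge between two W spiders whose homes are disjoint. A link **pierces** a box if that box contains exactly one of the two spiders and is not that spider's home. A box is **sealed** if no link, on either side of the equation, pierces it. The root is always sealed.

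A box **binds** if it is the meeting box of a link, or if it owns a phase variable that occurs in a box nested inside it.

A link pierces nothing exactly when the homes of its spiders are siblings, that is, lie directly inside the same box.

**Proposition 10.** *Let $\mathbb D$ consist of two disjoint !-boxes, each containing one W spider, and a link between those spiders. No diagram in which these two !-boxes are separated denotes the same family of scalars.*

*Proof.* At multiplicities $n$ and $m$ the diagram $\mathbb D$ counts the perfect matchings of $K_{n,m}$. Its value is $n!$ if $n=m$, and $0$ otherwise. This array has infinite rank.

For a separated diagram, apply the construction of Appendix A.1 to both !-boxes at once. The value is then $\lambda(b^nc^m)$, where $b,c$ lie in a finite-dimensional algebra and $\lambda$ is linear. Such an array has finite rank. ∎

**Example 11.** Take outermost !-boxes $\delta_1,\dots,\delta_k$. Put a W spider $u_j$ in each $\delta_j$. For $j<k$ add two more W spiders to $\delta_j$ and link both to $u_{j+1}$. Join $u_1$ to a W spider in the root. The resulting scalar is non-zero only when $\delta_j=2^{j-1}$ for all $j$.

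Now equate this diagram with itself times a legless W spider, which denotes $0$. The equation fails at just one instance, where $\delta_k=2^{k-1}$, although at most four edges leave any !-box. So with links, no bound can depend only on the edges leaving the !-box concerned.

### 4.2 Verification

**Theorem 12.** *Let $\mathbb E$ be a well nested ZW equation, with no assumption of separation. Suppose that one of the following holds.*

*(a) Names are copied, and no box is pierced.*

*(b) Child names are used, and no pierced box binds.*

*Then one can compute, from the shape of $\mathbb E$ alone, a finite set of instances that verifies $\mathbb E$.*

The proof occupies Appendices A.2 and A.3. In outline:

- Every edge other than a link passes only a bounded amount of information. We store this in a finite-dimensional algebra.
- Each link contributes two polynomial variables, and its perfect matchings are counted by a Gaussian moment.
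- A sum of squares turns the infinitely many required identities into one sequence of moments with a rational kernel.
- The generating series of that sequence satisfies a computable differential equation. Together with Hilbert's basis theorem, this gives a cut-off valid for all phases at once.

**Corollary 13.** *Under either hypothesis of Theorem 12, $\mathbb E$ is verified by a computable finite set of simple equations. If the phases have algebraic coefficients, then soundness of $\mathbb E$ is decidable. This covers every well nested ZW equation without nested !-boxes, as well as every separated one.*

*Proof.* Apply Remark 6 to each instance, using a grid of integers. The resulting matrix entries can be compared exactly when the coefficients are algebraic. In the two special cases no box is pierced. ∎

## 5 Interacting links and nesting

With copied names, a link that pierces a box can see the product of two multiplicities. This is enough to rule out finite verification.

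**Theorem 14.** *With copied names, soundness of well nested ZW equations is undecidable. This remains true for equations in which*

- *there are no boundaries or phase variables, and every phase is $1$;*
- *!-boxes are nested to depth two;*
- *every link has the root as its meeting box and pierces at most one box.*

*In particular, no algorithm produces a finite verifying set of instances for each such equation.*

The proof, in Appendix A.4, is a reduction from Hilbert's tenth problem. Links impose linear equations between multiplicities, and nesting supplies multiplication.

**Remark 15.** The equations of Theorem 14 satisfy hypothesis (b) of Theorem 12, since only the root binds. The same class of decorated equations is therefore decidable with child names and undecidable with copied names.

## 6 Conclusions

Separation is not needed for finite verification in ZW. With copied names, links between siblings can always be handled, while links that pierce a single box already lead to undecidability. With child names, links may pierce any boxes that do not bind. In the separated case the exact number of instances is now known for ZX, ZH and ZW.

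Three questions remain. The cut-off in Theorem 12 is computable, but we give no formula for it and make no claim that the algorithm is practical. We have not settled the case of child names in which a pierced box binds. Nor have we treated non-separated ZH equations.

## References

1. M. H. Albert and J. Lawrence. A proof of Ehrenfeucht's conjecture. *Theoret. Comput. Sci.* 41 (1985), 121–123.
2. G. Almkvist and D. Zeilberger. The method of differentiating under the integral sign. *J. Symbolic Comput.* 10 (1990), 571–591.
3. M. Backens and A. Kissinger. ZH: a complete graphical calculus for quantum computations involving classical non-linearity. QPL 2018.
4. T. Carette, E. Moutot, T. Perez and R. Vilmart. Compositionality of planar perfect matchings. arXiv:2302.08767.
5. P. Chuklanov. Parameterized equivalence checking of quantum circuit generators via weighted automata. arXiv:2611.12049.
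6. B. Coecke and R. Duncan. Interacting quantum observables. ICALP 2008.
7. P. Gianni, B. Trager and G. Zacharias. Gröbner bases and primary decomposition of polynomial ideals. *J. Symbolic Comput.* 6 (1988), 149–167.
8. A. Hadzihasanovic. *The algebra of entanglement and the geometry of composition.* DPhil thesis, Oxford, 2017.
9. E. Jeandel, S. Perdrix and R. Vilmart. Diagrammatic reasoning beyond Clifford+T quantum mechanics. LICS 2018.
10. A. Kissinger, A. Merry and M. Soloviev. Pattern graph rewrite systems. DCM 2012.
11. L. Lipshitz. The diagonal of a D-finite power series is D-finite. *J. Algebra* 113 (1988), 373–378.
12. Yu. Matiyasevich. *Hilbert's Tenth Problem.* MIT Press, 1993.
13. A. Merry. *Reasoning with !-graphs.* DPhil thesis, Oxford. arXiv:1403.7828.
14. H. Miller-Bakewell. Finite verification of infinite families of diagram equations. arXiv:1904.00706.
15. H. Miller-Bakewell. *Graphical calculi and their conjecture synthesis.* DPhil thesis, Oxford, 2020. arXiv:2010.03914.
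16. K. Wegschaider. *Computer generated proofs of binomial multi-sum identities.* Diploma thesis, RISC Linz, 1997.

## Appendix A. Proofs

### A.1 Proof of Theorem 7

Fix every choice made outside the copies of $\delta$. With copied names, also fix all phase variables and the multiplicities of the boxes nested in $\delta$. The evaluated copies of $\delta$ can then be chosen independently from one fixed set. By separation, every edge leaving $\delta$ ends on a spider whose home is the root.

Each such spider $s$ has a commutative algebra $B_s$, a vector $v_s\in B_s\otimes\mathbb C^2$ and a functional $\theta_s$ on $B_s$ such that its tensor with $k$ legs is $\theta_s(v_s^{\otimes k})$, for all $k\ge0$. Here the coefficients are multiplied in $B_s$.

- A Z spider, X spider or H box has tensor $\mu_0p_0^{\otimes k}+\mu_1p_1^{\otimes k}$. Take $B_s=\mathbb C\times\mathbb C$, $v_s=(p_0,p_1)$ and $\theta_s(h_0,h_1)=\mu_0h_0+\mu_1h_1$.
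- For a W spider take $B_s=\mathbb C[\varepsilon]/(\varepsilon^2)$ and $v_s=|0\rangle+\varepsilon|1\rangle$. Let $\theta_s$ extract the coefficient of $\varepsilon$.

Let $\mathcal B_i$ be the tensor product of the $B_s$ on side $i$, and let $\mathcal B=\mathcal B_1\times\mathcal B_2$. Contract an evaluated copy $C$ of $\delta$ with $v_s$ along each wire that goes to $s$. Doing so on both sides gives an element $b(C)\in\mathcal B$. The rest of the two diagrams, with the $\theta_s$, gives a linear functional $\lambda$ on $\mathcal B$. For copies $C_1,\dots,C_n$ the difference of the two matrix entries is

$$\lambda\big(b(C_1)\cdots b(C_n)\big).$$

**Claim.** Every $b\in\mathcal B$ is a root of a monic polynomial of degree $N$.

*Proof of claim.* The algebra $\mathcal B_i$ is a product of $2^{z_i}$ copies of $\mathbb C[\varepsilon_1,\dots,\varepsilon_{w_i}]/(\varepsilon_1^2,\dots,\varepsilon_{w_i}^2)$. In each factor, an element with constant term $c$ is a root of $(X-c)^{w_i+1}$. Multiply these polynomials together. ∎

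Suppose that $\mathbb E$ is sound for $\delta<N$, and let $V$ be the span of the $b(C)$. By multilinearity, $\lambda(b^n)=0$ for all $b\in V$ and $n<N$. By the claim, this holds for all $n$. The polarisation identity

$$n!\,b_1\cdots b_n=\sum_{J\subseteq\{1,\dots,n\}}(-1)^{n-|J|}\Big(\sum_{j\in J}b_j\Big)^n$$

then gives $\lambda(b_1\cdots b_n)=0$ for all $b_j\in V$. So $\mathbb E$ is sound.

For exactness we use universality: each calculus can express every state, effect and scalar. On side $i$, place $z_i$ Z spiders of trivial phase and $w_i$ W spiders in the root. Join the Z spiders to states $|0\rangle+q|1\rangle$ in $\delta$, using a different prime $q$ for each. Join the W spiders to states $|0\rangle+|1\rangle$ in $\delta$. On side 2, also put the scalar $-1$ in $\delta$.

Every copy of $\delta$ now gives the same element $b$. In each factor of $\mathcal B$ it equals $c\prod_j(1+\varepsilon_j)$, and the constants $c$ are distinct and non-zero. In that factor

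$$(b-c)^{w_i}=c^{w_i}\,w_i!\prod_j\varepsilon_j\ne0.$$

Hence the minimal polynomial of $b$ has degree $N$. Choose $\lambda$ with $\lambda(b^n)=0$ for $n<N-1$ and $\lambda(b^{N-1})=1$.

It remains to realise $\lambda$. Give each root spider $s$ one more leg. Fixing that leg to $0$ or to $1$ yields two functionals that form a basis of the dual of $B_s$. A suitable effect on all these legs therefore realises any functional on $\mathcal B_i$. ∎

### A.2 A cut-off for Gaussian moments

Let $z=(x_1,y_1,\dots,x_\ell,y_\ell)$ be $d=2\ell$ variables, grouped in pairs. Write $[\,\cdot\,]$ for the indicator of a condition. The **Wick functional** is the linear map on polynomials in $z$ given by

$$\Big\langle\prod_e x_e^{j_e}y_e^{k_e}\Big\rangle=\prod_e j_e!\,[j_e=k_e].$$

It treats all other variables and coefficients as scalars.

**Lemma 16.** *Let $P,Q\in\mathbb Q[t,z,\xi]$, where $\xi$ is a tuple of parameters and $Q|_{t=0}=1$. Expand $P/Q=\sum_nF_nt^n$ and put $u_n=\langle F_n\rangle\in\mathbb Q[\xi]$. One can compute $N$ such that every common complex zero of $u_0,\dots,u_N$ is a zero of all the $u_n$.*

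*Proof.* We first establish a test.

**Claim.** Given a prime ideal $\mathfrak p\subset\mathbb Q[\xi]$, one can decide whether all the $u_n$ lie in $\mathfrak p$.

*Proof of claim.* Work over the fraction field $K$ of $\mathbb Q[\xi]/\mathfrak p$, whose arithmetic is computable by Gröbner bases. Put $F=P/Q$ and $u=\langle F\rangle\in K[[t]]$. We must decide whether $u=0$.

For each variable $z_j$, with partner $z_{j'}$, let $D_j=\partial/\partial z_j-z_{j'}$. Checking on monomials gives $\langle D_jh\rangle=0$. Since $D_j(gh)=(\partial_jg)h+gD_jh$, we get

$$\langle g\,D^\mu h\rangle=(-1)^{|\mu|}\langle(\partial^\mu g)\,h\rangle\tag{1}$$

for every multi-index $\mu$.

Let $\rho$ bound the degrees of $P$ and $Q$ in $(t,z)$, and put

$$V_m=\{R/Q^{m+1}:R\in K[t,z],\ \deg R\le\rho+m(\rho+1)\}.$$

Then $F\in V_0$ and $V_m\subseteq V_{m+1}$. Each of $t$, $\partial_t$ and $D_j$ maps $V_m$ into $V_{m+1}$. So the expressions $D^\mu t^i\partial_t^kF$ with $|\mu|+i+k\le m$ all lie in $V_m$. There are $\binom{m+d+2}{d+2}$ of them, whereas $\dim V_m=O(m^{d+1})$. For large $m$, linear algebra therefore finds a relation

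$$\sum_\mu D^\mu L_\mu F=0,$$

where the $L_\mu$ are operators in $t$ and $\partial_t$, not all zero.

Choose $\nu$ with $L_\nu\neq0$ and $|\nu|$ least. Multiply the relation by $z^\nu$ and apply $\langle\cdot\rangle$. If $|\mu|\ge|\nu|$ and $\mu\ne\nu$, then $\partial^\mu z^\nu=0$. So by (1) only the term $\mu=\nu$ survives, and we obtain $L_\nu u=0$.

Write $L_\nu t^n=\sum_kc_k(n)t^{n+k}$, where the $c_k$ are polynomials in $n$. They are not all zero, because falling factorials are linearly independent. Let $c$ be the non-zero $c_k$ with least $k$. If $u\ne0$ and its lowest term has degree $n$, then $L_\nu u=0$ forces $c(n)=0$.

The integer roots of $c$ can be bounded effectively. Clear denominators and reduce modulo a Gröbner basis of $\mathfrak p$. The coefficient of some monomial in $\xi$ is then a non-zero element of $\mathbb Q[n]$, and it vanishes at every integer root of $c$. Thus $u=0$ can be decided by inspecting finitely many coefficients. ∎

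Now, for $N=0,1,2,\dots$, compute the minimal primes over the ideal $(u_0,\dots,u_N)$, which is possible by [7]. Stop when each of them contains all the $u_n$. By Hilbert's basis theorem the ideal itself eventually contains all the $u_n$, so the search stops. Every complex zero of the ideal is a zero of one of its minimal primes, so the resulting $N$ has the required property. ∎

### A.3 Proof of Theorem 12

We express the value of an instance recursively, bound the recursion at one sealed box, and then treat the two conventions in turn.

**Step 1: counting one bundle.** An *end* of an edge is the edge together with one of its two vertices. A *state* of a vertex gives a bit, its *mark*, to each end at that vertex. States have weights, as follows.

- A Z spider with phase $\alpha$ has two states. One marks all ends $0$ and has weight $1$. The other marks all ends $1$ and has weight $\alpha$.
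- A W spider has one state for each end. It marks that end $1$ and the others $0$, and has weight $1$.
- A crossing has one state for each assignment of marks, weighted by the corresponding matrix entry.
- An evaluated boundary has one state, marked with its bit, of weight $1$.

Choose a state for every copy of every vertex on one side of an evaluated instance. A labelling of the wires by bits *respects* this choice if two conditions hold. At a copy of a W spider, the number of incident wires labelled $1$ in each bundle equals the mark of the corresponding end. At a copy of any other vertex, every incident wire carries the mark of its end.

By Appendix B, the matrix entry is the sum, over choices of states, of the product of the weights times the number of respecting labellings. That number is a product over bundles.

Consider a bundle of the edge $uv$. Suppose that $a_c$ copies of $u$ and $b_c$ copies of $v$ give their end the mark $c$. The number of respecting labellings of the bundle is

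$$\kappa=\begin{cases}
[a_0b_1=a_1b_0=0]&\text{if neither is a W spider,}\\
[a_1b_0=0]\,[b_1=0\text{ or }a_1=1]&\text{if only }v\text{ is a W spider,}\\
a_1!\,[a_1=b_1]&\text{if both are W spiders.}
\end{cases}$$

In the second case each copy of $v$ receives exactly $a_1$ ones. In the third case we are counting perfect matchings between the copies marked $1$.

If the third case occurs for an edge that is not a link, then one of its spiders has the meeting box as its home. So $a_1\le1$ or $b_1\le1$, and $\kappa=[\min(a_1,2)=\min(b_1,2)]$. Hence **for every edge other than a link, $\kappa$ depends only on the four counts truncated at $2$.**

**Step 2: the value of a copy.** Let $M_i$ be the finite commutative monoid whose elements assign two counts in $\{0,1,2\}$ to each end of each non-link edge of $\mathbb D_i$. Its operation is addition truncated at $2$. Put

$$\mathcal A=\mathbb C[M_1]\times\mathbb C[M_2].$$

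For each link $e$ on either side, introduce variables $x_e,y_e$, one for each end. Let $z$ list all these variables.

The *record* of a collection of marks is a monomial $m\,z^k$. The element $m\in M_i$ counts the marks $0$ and $1$ at each non-link end, and $k$ counts the marks $1$ at each link end. Records multiply under disjoint union. Let $U\subseteq\mathcal A[z]$ be the finite-dimensional space of polynomials of degree at most one in each variable.

For an evaluated copy $C$ of a box $\delta$ we define two elements of $\mathcal A[z]$, each with one component for each side of the equation.

- The element $g_C$ sums weight times record over the states of those vertices of $C$ whose home is $\delta$. It lies in $U$.
- The element $\operatorname{val}(C)$ sums over the states of all vertex copies within $C$. Each summand is the product of the weights, the factors $\kappa$ of all edges whose meeting box is $\delta$ or lies inside $\delta$, and the record of the marks on the remaining edges.

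For the root, the two components of $\operatorname{val}$ are the two matrix entries, each multiplied by the monoid identity.

Define a linear map $\varphi_\delta:\mathcal A\to\mathcal A$ on each monoid element $m$ as follows. For every non-link edge with meeting box $\delta$, multiply by the $\kappa$ read off from the truncated counts in $m$, and reset the counts of that edge to zero. Extend $\varphi_\delta$ coefficientwise to $\mathcal A[z]$. The algebra $\mathcal A$, the space $U$ and the maps $\varphi_\delta$ are defined over $\mathbb Q$ and depend only on the shape.

Let $C'$ range over the copies directly inside $C$. Under either hypothesis of the theorem,

$$\operatorname{val}(C)=\varphi_\delta\Big(g_C\,\Big\langle\prod_{C'}\operatorname{val}(C')\Big\rangle\Big)\in U\qquad\text{if }\delta\text{ is sealed,}\tag{2}$$

$$\operatorname{val}(C)=\varphi_\delta\Big(g_C\prod_{C'}\operatorname{val}(C')\Big)\qquad\text{if }\delta\text{ is pierced.}\tag{3}$$

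To see (2), note that a variable in some $\operatorname{val}(C')$ belongs to a link whose meeting box is $\delta$ or larger. If it were larger, the link would pierce $\delta$. Conversely, both spiders of a link with meeting box $\delta$ lie in smaller boxes. So $\langle\cdot\rangle$ supplies exactly the factors $a_1![a_1=b_1]$ of the links with meeting box $\delta$, and $\varphi_\delta$ supplies the other factors.

For (3), a pierced box does not bind, so it is the meeting box of no link.

**Step 3: one sealed box.** Let $\delta$ be sealed. Its *region* consists of the boxes directly inside it and, recursively, the boxes directly inside any pierced box of the region.

Suppose that we are given a set $S_\gamma\subseteq U$ for each $\gamma$ in the region. A *term of type* $\gamma$ is an expression of one of the following forms.

- If $\gamma$ is sealed, it is an element $s\in S_\gamma$.
- If $\gamma$ is pierced, it is $\varphi_\gamma(s\,\tau_1\cdots\tau_k)$, where $s\in S_\gamma$, $k\ge0$, and the $\tau_j$ are terms whose types lie directly inside $\gamma$.

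A *product* is an ordered product $\tau=\tau_1\cdots\tau_k$, with $k\ge0$, of terms whose types lie directly inside $\delta$. Its *size* $|\tau|$ is the number of occurrences of elements $s$. It denotes an element of $\mathcal A[z]$, multilinearly in those occurrences.

**Lemma 17.** *One can compute from the shape a number $N$ with the following property, for every sealed $\delta$, all sets $S_\gamma\subseteq U$ and every linear $\lambda:\mathcal A\to\mathbb C$. If $\lambda\langle\tau\rangle=0$ for all products of size at most $N$, then $\lambda\langle\tau\rangle=0$ for all products formed from the spans of the $S_\gamma$.*

*Proof.* It suffices to treat one $\delta$ and then take the largest $N$.

Let $r=\dim U$. Choose $s_{\gamma,1},\dots,s_{\gamma,r}\in S_\gamma\cup\{0\}$ with the same span as $S_\gamma$. By multilinearity it is enough to consider formal products in the symbols $s_{\gamma,j}$.

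Let $\xi$ list the coordinates of these elements and of $\lambda$ in the monomial bases. For a formal product $\tau$, the number $\lambda\langle\tau\rangle$ is $f_\tau(\xi)$, for a polynomial $f_\tau$ with rational coefficients. Now regard $\xi$ as a tuple of variables, take a second tuple $\xi'$, and put

$$u_n(\xi,\xi')=\sum_{|\tau|=n}f_\tau(\xi)f_\tau(\xi').$$

This is a finite sum. At a complex point,

$$u_n(\xi,\bar\xi)=\sum_{|\tau|=n}|f_\tau(\xi)|^2.\tag{4}$$

We show that the $u_n$ have the form required by Lemma 16. Take a second set $z'$ of paired variables, and work with power series in $t$ over $(\mathcal A\otimes\mathcal A)[z,z',\xi,\xi']$. Put

$$\sigma_\gamma=\sum_js_{\gamma,j}(z;\xi)\otimes s_{\gamma,j}(z';\xi').$$

Working from the innermost boxes outwards, define

$$G_\gamma=\begin{cases}t\,\sigma_\gamma&\text{if }\gamma\text{ is sealed,}\\[2pt]
t\,(\varphi_\gamma\otimes\varphi_\gamma)\Big(\sigma_\gamma\big(1-\sum_{\gamma'}G_{\gamma'}\big)^{-1}\Big)&\text{if }\gamma\text{ is pierced,}\end{cases}$$

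where $\gamma'$ ranges over the boxes directly inside $\gamma$. Finally let

$$F=(\lambda_\xi\otimes\lambda_{\xi'})\Big(\big(1-\textstyle\sum_\gamma G_\gamma\big)^{-1}\Big),$$

where $\gamma$ ranges over the boxes directly inside $\delta$.

Expanding the geometric series lists each ordered product exactly once. The Wick functional on $(z,z')$ factorises over $z$ and $z'$, so $\langle F\rangle=\sum_nu_nt^n$.

Each inverse above is taken in a finite-dimensional algebra, and is the inverse of an element equal to $1$ at $t=0$. By Cramer's rule, its coordinates are computable rational functions whose denominators equal $1$ at $t=0$. The same therefore holds for $F$, and all coefficients are rational.

Let $N$ be given by Lemma 16, with parameters $(\xi,\xi')$. If $f_\tau(\xi)=0$ for all $|\tau|\le N$, then $u_0,\dots,u_N$ vanish at $(\xi,\bar\xi)$. Hence every $u_n$ vanishes there. By (4), every $f_\tau(\xi)$ is zero. ∎

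**Step 4: child names.** Let $C$ be a copy of a sealed box. Expanding by (3) writes $\prod_{C'}\operatorname{val}(C')$ as a product in the sense of Step 3. Its elements $s$ are the values of sealed copies and the elements $g$ of pierced copies. Call the size of this product the *size* of $C$.

Call $C$ *small* if every copy of a sealed box within it, including $C$ itself, has size at most $N$. Nesting has finite depth, so there are finitely many small instances, and they can be listed.

**Claim.** Let $\delta$ be sealed, and fix the values of the variables that occur in $\delta$ but are owned outside it. Then the value of every evaluated copy of $\delta$ lies in the span of the values of the small evaluated copies.

*Proof of claim.* We use induction from the innermost boxes outwards. Let $\psi$ be a functional on $U$ that vanishes on the values of small copies, and let $C$ be any evaluated copy. It suffices to show that $\psi(\operatorname{val}C)=0$.

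Keep the values that $C$ gives to the variables owned by $\delta$, and the bits that it gives to boundaries with home $\delta$. These determine $g_C$. Define

$$\lambda(h)=\psi(\varphi_\delta(g_Ch)).$$

For a sealed $\gamma$ in the region of $\delta$, let $S_\gamma$ be the set of values of its small evaluated copies. For a pierced $\gamma$, let $S_\gamma$ be the set of elements $g$ of its evaluated copies.

No pierced box binds, so a variable owned by a pierced box affects only the $g$ of the copy that owns it. The sets $S_\gamma$ are therefore well defined by the values already fixed, and their elements can be realised independently in different copies.

It follows that every product $\tau$ of size at most $N$ comes from a small copy of $\delta$ with the same $g_C$. By (2), $\lambda\langle\tau\rangle=0$ for these products. By the induction hypothesis, the product belonging to $C$ itself is formed from the spans of the $S_\gamma$. Lemma 17 and (2) now give $\psi(\operatorname{val}C)=0$. ∎

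Apply the claim to the root. The difference of the two matrix entries is a linear function of the root's value. If it vanishes on all small instances, it vanishes on all instances. This proves case (b).

**Step 5: copied names.** Here every box is sealed, and the region of the root consists of the outermost !-boxes. We use induction on the depth of nesting. With no !-boxes there is nothing to prove.

Fix the phase variables, the multiplicities of all boxes that are not outermost, and the bits on boundaries whose home is the root. For each outermost $\gamma$, let $S_\gamma$ be the set of values of its copies as their boundary bits vary. By (2), the difference of the two matrix entries is $\lambda\langle\tau\rangle$ for a fixed functional $\lambda$, where $\tau$ is the product of the values of the outermost copies.

The number $N$ of Lemma 17 does not depend on the choices just fixed. So $\mathbb E$ is verified by the finitely many subfamilies in which the outermost multiplicities are specified and have sum at most $N$.

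Each such subfamily is itself a well nested equation, of smaller depth. To obtain it, expand the outermost boxes. Then, for each remaining box name, gather all the vertex copies bearing that name into a single box, keeping the expanded edges. This is valid because all those copies share one multiplicity.

Every link of the new equation comes from a link of $\mathbb E$ between two sibling boxes that are not outermost, and those boxes are still siblings. So hypothesis (a) is preserved. The new shape is computable from the old one, and the induction hypothesis completes the proof. ∎

### A.4 Proof of Theorem 14

Consider finite systems of equations of the forms

$$X=1,\qquad X+Y=Z,\qquad XY=Z.$$

Introducing an unknown for each subexpression reduces any Diophantine equation to such a system. By [12], it is therefore undecidable whether a system has a solution in $\mathbb N$. Given a system, we build a diagram $\mathbb D$ with no boundaries.

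**Unknowns and products.** For each unknown $X$, take an outermost !-box and write $X$ for its multiplicity.

For each equation $XY=Z$, take an outermost !-box $\pi$ with a !-box $\pi'$ nested inside it. Write $n$ and $m$ for their multiplicities. Put a Z spider $s$ of phase $1$ with home $\pi$, and join it to a new W spider in the root that has no other edge. In any labelling of non-zero weight, exactly one copy of $s$ carries the bit $1$.

**Counters.** A *counter* is a new W spider. A copy of it is *active* if it does not receive a $1$ from $s$. We use five kinds.

| Home of the counter | Joined to $s$? | Active copies |
|---|---|---|
| the root | no | $1$ |
| the box of $X$ | no | $X$ |
| $\pi$ | no | $n$ |
| $\pi'$ | no | $nm$ |
| $\pi'$ | yes | $(n-1)m$ |

**Equating two sums.** To equate two sums of quantities from the last column, add a new outermost !-box containing two W spiders $u$ and $u'$. For each summand on the left, add a new counter of the appropriate kind and join it to $u$. Do the same on the right with $u'$.

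A labelling of non-zero weight must match the copies of $u$ bijectively with the active copies of the left counters, and likewise for $u'$ on the right. All the bundles involved are complete bipartite graphs. So such matchings exist exactly when both sums equal the multiplicity of the new box.

**The reduction.** Impose each linear equation of the system in this way. For each equation $XY=Z$, impose

$$n=X+1,\qquad(n-1)m=Z,\qquad nm=Z+Y.$$

These three equations hold exactly when $n=X+1$, $m=Y$ and $Z=XY$.

Every non-zero weight equals $1$, so there is no cancellation. Hence some instance of $\mathbb D$ is non-zero if and only if the system has a solution. Let $\mathbb E$ equate $\mathbb D$ with $\mathbb D$ times a legless W spider. Then $\mathbb E$ is well nested, and it is sound if and only if the system has no solution.

Every link joins a counter to some $u$ or $u'$, and has the root as its meeting box. It pierces a box only when the counter has home $\pi'$, and then it pierces just $\pi$. So $\mathbb E$ has the stated form.

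Finally, each instance of $\mathbb E$ can be checked by integer arithmetic. A computable finite verifying set of instances would therefore decide soundness. ∎

## Appendix B. Generators

We use the interpretations of [14], identifying inputs with outputs by means of the computational basis. The formulas for spiders hold for any number $k\ge0$ of legs.

**ZX.** The Z spider with phase $\alpha$ is $|0\rangle^{\otimes k}+e^{i\alpha}|1\rangle^{\otimes k}$. The Hadamard node has fixed arity two. The X spider is the Z spider with a Hadamard node on every leg.

**ZH.** The Z spider is $|0\rangle^{\otimes k}+|1\rangle^{\otimes k}$. The H box with phase $\alpha$ is $(|0\rangle+|1\rangle)^{\otimes k}+(\alpha-1)|1\rangle^{\otimes k}$.

**ZW.** The Z spider with phase $\alpha$ is $|0\rangle^{\otimes k}+\alpha|1\rangle^{\otimes k}$. The W spider is the sum of the $k$ basis vectors containing exactly one $1$, so it is $0$ when $k=0$. The crossing has fixed arity four and sends $|ij\rangle$ to $(-1)^{ij}|ji\rangle$.
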